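\documentclass[12pt,twoside]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{lem}{{\sc Lemma}}
\newtheorem{defn}{{\sc Definition}}

\newcommand{\qqed}{\hspace*{\fill} $\Box$}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\red}{{\rm red}}
\newcommand{\para}[1]{\medskip\noindent(#1)\ }

\title[Singular fibres by symplectic reduction]
{Singular fibres of complex Lagrangian fibrations by symplectic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce Matsushita's classification of the general singular fibres
of a projective Lagrangian fibration on a fourfold directly from
Kodaira's list. The point is that a covering of a neighbourhood of
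the fibre has a symplectic reduction which is a minimal elliptic
surface. One clause of the original statement is false and has to be
amended: in types $I_0^*$, $II^*$, $III^*$ and $IV^*$, the product
of an elliptic curve and a Kodaira fibre may be twisted in one
explicit way. We show by examples that the amendment is necessary in
each of these types.
\end{abstract}
\maketitle

\section{Introduction}

We work in the setting of \cite{M}.

\begin{defn}\label{lagrangian}
Let $X$ be a K\"ahler manifold, not necessarily compact, with a closed
nondegenerate holomorphic $2$-form $\omega$. A complex Lagrangian
fibration is a proper flat map $f:X\to S$ onto a complex manifold,
with connected fibres, whose general fibre is a Lagrangian submanifold.
Its discriminant locus $D$ is the set of critical values of $f$.
\end{defn}

\noindent
{\sc Remark. \quad}
A statement about general points of $D$ is meant to hold outside a
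discrete subset. The classification concerns the underlying variety
of a fibre, so fibres, including Kodaira's, carry the reduced structure.

\medskip

For $\dim X=2$ the singular fibres were listed by Kodaira \cite{Ko}.
For $\dim X=4$ they are the subject of Matsushita's theorem
\cite[Theorem 1]{M}; see also \cite{M2}. The purpose of this note is
to give a short proof of that theorem. Its correct statement needs
one more surface.

\begin{defn}\label{twisted}
Let $E=\CC/\Lambda$ be an elliptic curve and $C$ a Kodaira fibre of
type $I_0^*$, $II^*$, $III^*$ or $IV^*$. On each component of
multiplicity one, take an affine coordinate $w$ with the node at
infinity. Let $\psi_b:C\to C$ be $w\mapsto w+b$ on these components
and the identity on the others. The twisted product of $E$ and $C$ is
the quotient of $\CC\times C$ by the maps
$(z,c)\mapsto(z+a,\psi_{\bar a}(c))$, $a\in\Lambda$.
\end{defn}

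\begin{thm}\label{main}
Let $f:X\to S$ be a projective complex Lagrangian fibration with
$\dim X=4$. Then $D$ has no isolated point, and the fibre $F$ over a
general point of $D$ satisfies one of the following.
\begin{enumerate}
\item A finite \'etale covering of $F$ is the product of an elliptic
curve and a Kodaira fibre of type $I_0$, $II$, $III$, $IV$, $I_0^*$,
$II^*$, $III^*$ or $IV^*$. In the last four types the product may be
twisted.
\item $F$ has normal crossings, and the normalization of each
component is a $\PP^1$-bundle over an elliptic curve. The dual graph
is of type $A_n$, $\tilde A_n$, $D_n$ or $\tilde D_n$. The double
curves are sections of the rulings, except that in types $A_n$ and
$D_n$ a double curve lying on an end component may be a bisection.
\end{enumerate}
\end{thm}

\noindent
In (2) a component may cross itself, as in $E\times I_1$, so sections
and bisections are read on the normalization. A curve of self-crossing
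is a loop of the dual graph if its preimage in the normalization is
disconnected, and is not drawn otherwise.

Theorem 1 of \cite{M} is this classification without the twisted
products. In that form it is false.

\begin{thm}\label{counter}
In each of the types $I_0^*$, $II^*$, $III^*$ and $IV^*$ there is a
fibration as in Theorem \ref{main} whose singular fibres do not
satisfy {\rm (2)} and have no finite \'etale covering by an
untwisted product.
\end{thm}

\noindent
{\sc Remark. \quad}
The step of \cite{M} which fails is in (4.3), where a bundle of
Kodaira fibres is trivialized by a finite base change. Its monodromy
can be an infinite group of automorphisms $\psi_b$. Our examples also
conflict with the product description of unstable fibres in the
main theorem of the preprint \cite{Kim}. Their total spaces are not
compact, as the definition in \cite{M} permits.

\medskip

Matsushita's proof goes through semistable reduction, Kulikov models,
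mixed Hodge structures and minimal models of their cyclic quotients.
Hwang and Oguiso \cite{HO,HO2} treat all dimensions. They study the
Albanese map of each component with twisted vector fields, and then
classify the possibly infinite characteristic cycles formed by the
Albanese fibres. Kim \cite{Kim} treats a wider class of abelian
fibrations by means of N\'eron models, an analogue of Kodaira's
intersection computation, and a separate analysis of multiple fibres.
These papers also determine the possible multiplicities, which we do
not discuss.

We construct instead an actual elliptic surface, to which Kodaira's
theorem applies as it stands. The singularities of $F$, its components
and their configuration are then obtained together, whether or not
the fibre is multiple, and no birational geometry of threefolds is
needed. We start from a vector field and a $1$-form taken from
\cite[Propositions 2.2 and 2.3]{HO}; the form already appears in
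\cite[Lemma 4]{M}. We perturb the periods of the form, as Tischler
\cite{T} did for real closed forms, and take the symplectic reduction
of the resulting covering. For real integrable systems, reduction of
corank one singularities by a torus action is a standard device
\cite{Z}. Here the covering takes the place of the torus action.

Section 2 contains the local preparation and Section 3 the
construction of the elliptic surface. Theorem \ref{main} is derived
in Sections 4 and 5, and Theorem \ref{counter} is proved in Section 6.

\section{Preliminary}

\para{2.1}
We recall Kodaira's theorem in the form in which it will be used
(\cite[Theorem 6.2]{Ko}, \cite[V.7]{BPV}). The letter $\Delta$ denotes
a disk.

\begin{thm}\label{kodaira}
Let $R$ be a smooth surface with trivial canonical bundle, and
$u:R\to\Delta$ a proper surjective holomorphic map with connected
fibres, smooth over $\Delta\setminus0$. Then $u$ is a relatively
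minimal elliptic fibration, and $C=u^{-1}(0)_{\red}$ is one of the
following.
\begin{enumerate}
\item A smooth elliptic curve $(I_0)$, or a nodal cycle of $r\ge1$
rational curves $(I_r)$.
\item A nodal tree of smooth rational curves with dual graph
$\tilde D_{r+4}$ $(I_r^*$, $r\ge0)$, $\tilde E_8$ $(II^*)$,
$\tilde E_7$ $(III^*)$ or $\tilde E_6$ $(IV^*)$.
\item One, two or three rational curves with a single singular point,
which is a cusp $(II)$, a tacnode $(III)$ or an ordinary triple point
$(IV)$.
\end{enumerate}
In {\rm (2)} some components, and in {\rm (3)} all components, have
multiplicity one in the divisor of $u$. Each of these meets
$C_{\reg}$ in a copy of $\CC$.
\end{thm}

\para{2.2}
Until the end of Section 5, $f$ is as in Theorem \ref{main}. The
problem is local on $S$, and we regard functions on $S$ as functions
on $X$. The Hamiltonian field $v_h$ of such a function $h$ is defined
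by $\omega(\,\cdot\,,v_h)=dh$. It is orthogonal to the general fibre,
hence tangent to it. So these fields commute, and their flows preserve
$f$ and $\omega$. The flows are complete because $f$ is proper.

Thus $T^*S$ acts holomorphically on $X$, fibre by fibre. The
stabilizer of a point $P$ has Lie algebra $\ker(df_P)^*$. Over
$S\setminus D$ the action is transitive on the fibres, and the
stabilizers form a local system of lattices, locally spanned by
holomorphic $1$-forms.

The next lemma is known (\cite[Lemma 1]{M},
\cite[Proposition 3.1]{HO}). We include a direct proof.

\begin{lem}\label{purity}
$D$ has no isolated point.
\end{lem}

\noindent
{\sc Proof. \quad}
Suppose that $S$ is a ball and $D=\{x\}$, and let $F$ be the fibre
over $x$. As $S\setminus x$ is simply connected, the lattices are the
values of a group $\Lambda\cong\ZZ^4$ of holomorphic $1$-forms. These
extend to $S$ by Hartogs' theorem. Let $\gamma_1,\dots,\gamma_4$ be a
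basis of $\Lambda\otimes\QQ$ which is symplectic for the polarization.
On $S\setminus x$, Riemann's relations give
$\gamma_1\wedge\gamma_2\ne0$ and
$(\gamma_3,\gamma_4)=(\gamma_1,\gamma_2)\tau$ with ${\rm Im}\,\tau>0$.
Both hold at $x$ too, the first because a holomorphic function has no
isolated zero and the second by the minimum principle. Hence the real
torus $G=(\Lambda\otimes\RR)/\Lambda$, which acts freely on
$X\setminus F$, acts on $F$ as the compact complex torus
$T_x^*S/\Lambda$.

Let $P\in F$ be a critical point of $f$, and $G'\subset G$ the
identity component of its stabilizer. It is a nonzero complex
subtorus. It fixes all points of $F$ near $P$, since a holomorphic map
from $G'$ to a coordinate chart is constant. So every point near $P$
has stabilizer $G'$ or $0$ in $G'$. Now linearize the action of the
compact group $G'$ at $P$, and take a nontrivial weight $\chi$. The
nonzero points of an eigenline have stabilizer $\ker\chi$. This is not
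$G'$, and it is not $0$ because $\dim_{\RR}G'\ge2$, a contradiction.
\qqed

\para{2.3}
Let $x$ be a smooth point of $D$, and $(s,t)$ coordinates centred at
$x$ with $D=\{t=0\}$. Put $v=v_s$, and let $\phi_a$ $(a\in\CC)$ be its
flow. Suppose that $v$ has no zero on the fibre $F$ over $x$. After
shrinking $S$, the locus $T=\{s=0\}\subset X$ is then a smooth
threefold with a proper map $t:T\to\Delta$, smooth over
$\Delta\setminus0$. At $P\in F$ we can take coordinates $(\zeta,p,q)$
on $T$ with $v=\partial/\partial\zeta$. Since $v(t)=0$, the germ of
$F$ at $P$ is the product of the $\zeta$-disk and a plane curve germ
$C_P$.

\begin{lem}\label{time}
At a general point $x$ of $D$, the coordinates can be chosen so that
$v$ has no zero on $F$, and so that $F$ carries a multivalued
continuous function $z$, whose branches differ by constants, with the
following properties.
\begin{enumerate}
\item $z(\phi_aP)=z(P)+a$, where $z$ is continued along the flow.
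\item $z$ is holomorphic at $P$ if $C_P$ is smooth, a node, a cusp,
a tacnode or an ordinary triple point.
\end{enumerate}
\end{lem}

\noindent
{\sc Proof. \quad}
Take a coordinate $s$ which is constant on no component of $D$. Let
$\nu:\tilde Y\to Y$ be the normalization of the threefold
$Y=f^{-1}(D)_{\red}$. Put $\Sigma={\rm Sing}\,Y$ and
$\tilde\Sigma=\nu^{-1}(\Sigma)$, both reduced. The flow acts on each of
$W=X,\tilde Y,\Sigma,\tilde\Sigma$. The function $s$ has only
countably many critical values on $W_{\reg}$. It is also constant on
each component of ${\rm Sing}\,W$. Indeed, such a component has
dimension at most one, so it either contains an open orbit or lies
over the zero set of $v$, which is the critical set of $s$ on $X$.
Thus the singular and critical points together map onto a countable
analytic, hence discrete, subset of $D$.

Take $x$ outside these subsets, at a smooth point of $D$ where $s|_D$
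is a coordinate, and normalize $s(x)=0$. Over $x$ each $W$ is smooth
and $s|_W$ is a submersion. In particular $v$ has no zero on $F$, and
the smooth surface $\tilde F=\nu^{-1}(F)$ is the normalization of $F$.

The form $\nu^*\omega$ vanishes on $\tilde F$, because each tangent
plane of $\tilde F$ contains $v$ and is killed by
$\omega(\,\cdot\,,v)=ds$. Hence
$$
\alpha=(\nu^*\omega)(\xi,\,\cdot\,)|_{\tilde F},
\qquad \xi\in T\tilde Y,\quad ds(\xi)=1,
$$
does not depend on $\xi$. It is a holomorphic $1$-form on a projective
surface, so it is closed, and $\alpha(v)=1$.

Let $P\in F$. There is one vector $\xi\in T_PX$ with $ds(\xi)=1$ which
lifts to $T_Q\tilde Y$ for all $Q\in\nu^{-1}(P)$. This is clear if
$P\notin\Sigma$. Otherwise take $\xi\in T_P\Sigma$. Both $T_P\Sigma$
and $T_Q\tilde\Sigma$ are planes in which $v$ spans the kernel of
$ds$, so $\nu$ identifies them.

Adding a linear form in $p,q$ to $\zeta$, we may assume that
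$d\zeta=\omega(\xi,\,\cdot\,)$ on $T_PT$. The closed form
$\alpha-d\zeta$ then kills $v$ and vanishes at every $Q$. So it equals
$dh$, where $h$ is a holomorphic function on the normalization of
$C_P$ which vanishes to order at least two on each branch. Thus
$z=\zeta+h$ is a continuous function on $F$ near $P$. These local
primitives of $\alpha$ differ by constants and satisfy (1). For the
germs in (2) the conductor has order at most two on each branch, so
$h$ is holomorphic on $C_P$.
\qqed

\section{Symplectic reduction}

\para{3.1}
We fix $x$ as in Lemma \ref{time}. The whole classification rests on
the following proposition.

\begin{prop}\label{key}
After shrinking $\Delta$, there is a connected Galois covering
$\hat T\to T$, with torsion free group $\Gamma$, such that:
\begin{enumerate}
\item The lifted flow makes $\hat T$ a principal $\CC$-bundle over a
smooth surface $R$, and $\omega$ induces a nowhere vanishing
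$2$-form $\omega_R$ on $R$. The group $\Gamma$ commutes with the flow,
and its action on $R$ preserves $\omega_R$ and $t$.
\item On $R$ we have $t=u^m$ for some $m\ge1$, where $u$ is a map to a
disk as in Theorem \ref{kodaira}.
\end{enumerate}
In particular $F=\hat F/\Gamma$, where $\hat F$ is a principal
$\CC$-bundle over a Kodaira fibre $C$, and each $C_P$ is isomorphic to
a germ of $C$.
\end{prop}

\para{3.2}
The periods of $z$ need not be discrete, and $z$ is defined only on
$F$. Both defects disappear if we ask for Lemma \ref{time} (1) only up
to a bounded error.

\begin{lem}\label{tischler}
After shrinking $\Delta$, there are a lattice $L\subset\CC$ and a
continuous map $\rho:T\to\CC/L$ such that
$$
|\rho(\phi_aP)-\rho(P)-a|<1/2
\qquad(P\in T,\ |a|\le1).
\eqno(*)
$$
Here $\rho$ is lifted to $\CC$ continuously along the flow.
\end{lem}

\noindent
{\sc Proof. \quad}
Represent a basis of $H^1(F,\ZZ)$ by continuous maps
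$y_j:F\to\RR/\ZZ$. The periods of $z$ define a class
$\sum c_j[y_j]\in H^1(F,\CC)$. Choose small $\varepsilon_j\in\CC$ with
$c_j+\varepsilon_j\in\QQ(i)$, and put $\rho=z+\sum\varepsilon_jy_j$.
Its periods lie in $L=\frac1N\ZZ[i]$ for some $N$, so it is a map
$F\to\CC/L$. The increments of the $y_j$ along the flow are bounded on
the compact set $\{|a|\le1\}\times F$. Hence $(*)$ holds on $F$ if the
$\varepsilon_j$ are small enough. By Tietze's theorem, a map from $F$
to a product of circles extends continuously to a neighbourhood of
$F$. Since $t$ is proper and invariant under the flow, $\rho$ is
defined on $T$ and satisfies $(*)$ once $\Delta$ is small.
\qqed

\para{3.3}
{\sc Proof of Proposition \ref{key}. \quad}
Let $\hat T$ be a connected component of the pull back of
$\CC\to\CC/L$ by $\rho$, and $\Gamma\subset L$ its stabilizer. The
flow lifts to $\hat T$ and commutes with $\Gamma$. The map $\rho$
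lifts to a function $\rho:\hat T\to\CC$ satisfying $(*)$, and
$(\rho,t):\hat T\to\CC\times\Delta$ is proper.

Dividing any $a\in\CC$ into at most $|a|+1$ steps of length at most
one, we get from $(*)$
$$
|\rho(\phi_aP)-\rho(P)|\ge(|a|-1)/2 .
$$
So the action of $\CC$ is proper. It is free, as $\CC$ has no nonzero
bounded subgroup. Therefore $R=\hat T/\CC$ is a smooth complex surface
and $\hat T\to R$ is a principal bundle. The form $\omega|_T$ is
invariant under the flow and its kernel is spanned by $v$, so it
descends to a nowhere vanishing form $\omega_R$. This proves (1).

If $|\rho(P)|>1$, then by $(*)$ the flow for the time
$a=-\rho(P)/|\rho(P)|$ decreases $|\rho|$ by at least $1/2$. Hence
every orbit meets the set $\{|\rho|\le1\}$, which is proper over
$\Delta$. It follows that $t:R\to\Delta$ is proper. It is smooth over
$\Delta\setminus0$, so its Stein factorization passes through a
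connected finite covering of $\Delta$ branched at most over $0$. This
covering is a disk with a coordinate $u$ such that $t=u^m$, which
proves (2).
\qqed

\para{3.4}
The elliptic curves in Theorem \ref{main} come from the following
observation.

\begin{lem}\label{lattice}
Let $B$ be a reduced connected compact curve. Suppose that a subgroup
$\Gamma'\subset\Gamma$ acts on $\CC\times B$ holomorphically and
properly discontinuously, with compact quotient, and commutes with the
translations of $\CC$. Then $\gamma(z,c)=(z+a(\gamma),\gamma c)$,
where $a$ is an isomorphism of $\Gamma'$ onto a lattice in $\CC$.
\end{lem}

\noindent
{\sc Proof. \quad}
The shift of $z$ is a holomorphic function of $c$, hence a constant
$a(\gamma)$. By proper discontinuity, the homomorphism $a$ has
discrete image and finite, hence trivial, kernel. The image is a
lattice because the quotient is compact.
\qqed

\section{Classification of fibres of product type}

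\para{4.1}
This section deals with the types listed in Theorem \ref{main} (1).

\begin{prop}\label{product}
If $C$ is of type $I_0$, $II$, $III$, $IV$, $I_0^*$, $II^*$, $III^*$
or $IV^*$, then $F$ satisfies Theorem \ref{main} {\rm (1)}.
\end{prop}

\para{4.2}
Assume first that $C$ is one of the seven singular curves in this
list. Let $\psi_b$ be the Hamiltonian flow of $u$ on $(R,\omega_R)$.
It fixes the multiple components of $C$ pointwise. On a component of
multiplicity one it has no fixed point in $C_{\reg}$, so it is
$w\mapsto w+b$ for a suitable affine coordinate $w$.

\begin{lem}\label{normalform}
There are a lattice $\Lambda\subset\CC$ and a number $\mu\in\CC$ such
that a finite \'etale covering $F'$ of $F$ is the quotient of
$\CC\times C$ by the maps
$$
(z,c)\mapsto(z+a,\psi_{\mu\bar a}(c)),\qquad a\in\Lambda .
$$
\end{lem}

\noindent
{\sc Proof. \quad}
The curve $C$ is simply connected, and so is $\hat F$. Hence $z$
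becomes single valued on $\hat F$. By Lemma \ref{time} it is
holomorphic and trivializes the bundle, so that $\hat F=\CC\times C$.
The elements of $\Gamma$ which preserve $u$ and each component of $C$
form a subgroup $\Gamma'$ of finite index. Put $F'=\hat F/\Gamma'$.

An element $\gamma\in\Gamma'$ preserves $u$ and $\omega_R$, so it
commutes with $\psi$. Let $\sigma$ be a local section of $u$ through a
component of multiplicity one. The map $(b,u)\mapsto\psi_b\sigma(u)$
is locally biholomorphic, and its image contains $\gamma\sigma(0)$.
Hence $\gamma\sigma(u)=\psi_{\beta(u)}\sigma(u)$ with $\beta$
holomorphic near $0$. Each smooth fibre is one orbit of $\psi$, so
$\gamma=\psi_{\beta(u)}$ on the nearby smooth fibres. By continuity,
$\gamma$ acts on $C$ as $\psi_{b(\gamma)}$, where $b(\gamma)=\beta(0)$.

By Lemma \ref{lattice}, $a$ identifies $\Gamma'$ with a lattice
$\Lambda$. The map $b:\Lambda\to\CC$ is additive, so
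$b=\lambda a+\mu\bar a$ with constants $\lambda,\mu$. The change of
coordinates $(z,c)\mapsto(z,\psi_{-\lambda z}(c))$ removes $\lambda$.
\qqed

\begin{lem}\label{untwisted}
If $C$ is of type $II$, $III$ or $IV$, then $\mu=0$.
\end{lem}

\noindent
{\sc Proof. \quad}
Here $w$ is defined on all of $C_{\reg}$. The form $dw$ is the residue
of $\omega_R/u$, so it is a section of the dualizing sheaf of $C$.
Embed $F'$ in a projective space. For $z\in\CC$, take a hyperplane
missing the singular point of the curve $\{z\}\times C$, let
$c_1+\dots+c_k$ be the divisor which it cuts out, and put
$$
\theta(z)=w(c_1)+\dots+w(c_k).
$$
This does not depend on the hyperplane, by Abel's argument: two
disjoint hyperplane sections are fibres of a finite map $C\to\PP^1$,
and the trace of $dw$ is a holomorphic $1$-form on $\PP^1$, hence
zero. So $\theta$ is an entire function, and
$\theta(z+a)=\theta(z)+k\mu\bar a$ for $a\in\Lambda$. Its derivative
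is periodic, hence a constant $\kappa$. Then $\kappa a=k\mu\bar a$ for
all $a\in\Lambda$, which forces $\mu=0$.
\qqed

\para{4.3}
{\sc Proof of Proposition \ref{product}. \quad}
Let $C$ be singular. If $\mu=0$, then $F'=(\CC/\Lambda)\times C$. If
$\mu\ne0$, then $C$ is of a starred type by Lemma \ref{untwisted}, and
the coordinates $w/\mu$ exhibit $F'$ as the twisted product.

Let $C$ be of type $I_0$. Then $F$ is smooth, and the divisor of $t$
on $T$ is $kF$ for some $k$. Since $K_T$ is trivial,
$K_F={\mathcal O}_F(F)$ is torsion. Since $v$ has no zero, $c_2(F)=0$.
By the classification of surfaces \cite[VI.1, V.5]{BPV}, a projective
surface with these properties is abelian or hyperelliptic, and a
hyperelliptic surface is a finite \'etale quotient of a product of two
elliptic curves.

It remains to exclude an abelian surface, which is done as for
multiple fibres of curves \cite[III.8]{BPV}. The local $k$-th roots of
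$t$ define a cyclic \'etale covering $T'\to T$ of degree $k$. The
nonzero fibres of $t^{1/k}$ on $T'$ are isomorphic to fibres of $t$,
so they are connected. Hence the zero fibre, which is the preimage of
$F$, is connected. If $F$ is abelian, then ${\mathcal O}_F(-F)$ has a
generator $e$, which we scale so that $e^k=t$ in
${\mathcal O}_F(-kF)$. It selects a $k$-th root of $t$ at each point
of $F$, so the covering splits over $F$. Thus $k=1$ and $f$ is smooth
along $F$, contrary to $x\in D$.
\qqed

\section{Classification of fibres of normal crossing type}

\para{5.1}
Two series remain in Kodaira's list.

\begin{prop}\label{crossing}
If $C$ is of type $I_r$ or $I_r^*$ with $r\ge1$, then $F$ satisfies
Theorem \ref{main} {\rm (2)}.
\end{prop}

\para{5.2}
{\sc Proof. \quad}
As $C$ is nodal, $F$ has normal crossings. The group $\Gamma$ acts on
the dual graph ${\mathcal G}$ of $C$. The components and the double
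curves of $F$ correspond to the orbits of vertices and of edges. So
the dual graph of $F$ is ${\mathcal G}/\Gamma$, where by our convention
an edge which is folded onto itself is not drawn.

Let $i$ be a vertex and $\Gamma_i$ its stabilizer. The normalization
of the corresponding component of $\hat F$ is a principal $\CC$-bundle
over $\PP^1$. It is $\CC\times\PP^1$, because
$H^1(\PP^1,{\mathcal O})=0$. Its quotient by $\Gamma_i$ is the
normalization of a component of $F$, and by Lemma \ref{lattice} this is
a $\PP^1$-bundle over the elliptic curve $\CC/a(\Gamma_i)$. A half-edge
at $i$ is a point $e\in\PP^1$, and the degree of the image of
$\CC\times\{e\}$ over that elliptic curve is the length of the orbit
$\Gamma_ie$. It remains to look at the symmetries of ${\mathcal G}$.

\begin{enumerate}
\item For type $I_r$, the graph is a circle. If $\Gamma$ acts by
rotations, the quotient is of type $\tilde A_n$, and all orbits
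$\Gamma_ie$ have length one. Otherwise the quotient is of type $A_n$.
An orbit $\Gamma_ie$ then has length one unless a reflection fixes
$i$. In that case it has length two, and $i$ is an end of the quotient.

\item For type $I_r^*$, the graph is a chain of $r+1\ge2$ vertices with
two leaves attached at each end. If $\Gamma$ acts trivially on it, the
quotient is $\tilde D_{r+4}$ and all orbits have length one. Otherwise
a pair of leaves is identified, or the chain is folded in the middle,
or both. At most one fork survives, so the quotient is of type $D_n$
or $A_n$. An orbit $\Gamma_ie$ of length greater than one consists of
the two half-edges leading to a pair of identified leaves, or of the
two half-edges at the middle vertex of a folded chain. In both cases
it gives a bisection, and the double curve lies on an end component.
\qqed
\end{enumerate}

\para{5.3}
{\sc Proof of Theorem \ref{main}. \quad}
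The first assertion is Lemma \ref{purity}. At a general point of $D$,
Proposition \ref{key} provides a Kodaira fibre $C$. By Theorem
\ref{kodaira}, either Proposition \ref{product} or Proposition
\ref{crossing} applies to it.
\qqed

\section{Examples of twisted products}

\para{6.1}
We use the description of Lagrangian families of tori by the Hessian
of a function \cite{DM}. Let $k=2,3,4$ or $6$, let
$\epsilon=e^{2\pi i/k}$, and let $\Lambda\subset\CC$ be a lattice with
$\epsilon\Lambda=\Lambda$. Put $L=\Lambda^2$ if $k>2$, and
$L=\{(a,b)\in(\frac12\Lambda)^2\mid a-b\in\Lambda\}$ if $k=2$. On a
small bidisk $B$ with coordinates $(s,u)$, consider the functions
$$
h_{a,b}=as+bu+\bar a\,u^k+k\,\bar b\,su^{k-1},\qquad(a,b)\in L .
$$
Write a covector as $y_1ds+y_2du$. The coordinates of $dh_{a,b}$ are
$l+Z\bar l$, where $l$ is the column $(a,b)$ and $Z$ is the Hessian of
$su^k$. As $Z$ is small, these covectors form a lattice at each point.
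The quotient $A\to B$ of $T^*B$ by them is a family of complex tori.
The canonical symplectic form descends to $A$, because the
$dh_{a,b}$ are closed. A multiple of ${\rm Im}(\bar aa'+\bar bb')$ is
integral on $L$, and it satisfies Riemann's relations because $Z$ is
symmetric and small. So $A\to B$ is a projective Lagrangian fibration.

Since $h_{a,b}(s,\epsilon u)=h_{a,\epsilon b}(s,u)$, the symplectic map
$$
g(s,u,y_1,y_2)=(s,\epsilon u,y_1,\epsilon^{-1}y_2)
$$
descends to $A$. At its singular points, $A/\langle g\rangle$ is the
product of a smooth surface and a Du Val singularity of type $A_j$.
Blowing up the singular locus repeatedly gives a crepant, hence
symplectic, resolution $X$. It is projective and equidimensional, hence
flat, over the bidisk $S$ with coordinates $s$ and $t=u^k$, and it is
K\"ahler after shrinking $S$. Thus $f:X\to S$ is a fibration as in
Theorem \ref{main}, with $D=\{t=0\}$.

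\para{6.2}
{\sc Proof of Theorem \ref{counter}. \quad}
Let $F$ be the fibre over any point of $D$. For $k>2$, the
corresponding fibre of $A$ is $E\times E$ with $E=\CC/\Lambda$, and $g$
acts on the second factor. So $F$ consists of
$E\times(E/\langle\epsilon\rangle)$ and three chains of exceptional
surfaces. For $k=3,4,6$ the chains have lengths $(2,2,2)$, $(1,3,3)$,
$(1,2,5)$, and the dual graph is $\tilde E_6$, $\tilde E_7$,
$\tilde E_8$. For $k=2$, the fixed locus of $g$ in the fibre of $A$ is
the single curve $\CC/\Lambda$ given by $y_2=0$. So $F$ has two
components. One is ruled by $y_1$ over $\CC/\frac12\Lambda$, and the
double curve has degree four over this base. In no case does $F$
satisfy Theorem \ref{main} (2).

Over the surface $u=y_2=0$, the last chart of the resolution of
$T^*B/\langle g\rangle$ has the coordinates
$$
s,\qquad t=u^k,\qquad y_1,\qquad y=y_2/(ku^{k-1}).
$$
In this chart, $\{t=0\}$ is the outermost exceptional divisor minus
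its intersection with the adjacent component. The stabilizer in $L$ of
the surface $u=y_2=0$ is $\Lambda\times0$. It acts through the forms
$dh_{a,0}=a\,ds+k\bar au^{k-1}du$, that is, by
$(y_1,y)\mapsto(y_1+a,y+\bar a)$. Hence one connected component of
$F_{\reg}$ is
$$
U=\CC^2/\{(a,\bar a)\mid a\in\Lambda\}\cong\CC^*\times\CC^* ,
$$
the isomorphism holding because a basis of this subgroup is a complex
basis of $\CC^2$. This is Serre's Stein affine bundle over an elliptic
curve \cite[VI.3]{H}. It contains no compact curve. But if $F$ had a
finite \'etale covering by the product of an elliptic curve and a
Kodaira fibre, every point of $F_{\reg}$ would lie on a compact curve
contained in $F_{\reg}$. So there is no such covering.

By Sections 4 and 5, $F$ is therefore covered by a twisted product.
The smallest and largest multiplicities in $f^*D$ are $1$ and $k$, so
the type is $I_0^*$, $IV^*$, $III^*$, $II^*$ for $k=2,3,4,6$
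respectively.
\qqed

\end{document}
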